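\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Completely Exceptional Systems in Several Space Dimensions:\\ Determinantal and Veronese Normal Forms}
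\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the completely exceptional (totally linearly degenerate) systems of conservation laws in three or more space dimensions, with any number of unknowns, under an explicit genericity condition on the symbol at a single state. In suitable local coordinates their fluxes are $(I-B(v))^{-1}A^iv$, with $B$ linear. For systems with an entropy, under the corresponding condition on symmetric symbols, complete exceptionality means that the graph of the Godunov potentials is a projection of the quadratic Veronese variety. We also prove that, in three or more independent variables, an analytic completely exceptional system with irreducible characteristic polynomial is algebraic. This last result applies to conservation laws and to determined nonlinear systems of any order.
\end{abstract}

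\section{Introduction}

A nonlinear hyperbolic equation is \emph{completely exceptional} when each of its characteristic speeds is constant along the corresponding wave mode. The notion is due to Lax~\cite{Lax} and was developed by Boillat and Ruggeri~\cite{BR}. In the theory of conservation laws it is called total linear degeneracy~\cite{Majda}. For one unknown function, Boillat showed that it singles out the Monge--Amp\`ere equations (MAEs) among second-order equations, and he used it to define MAEs of higher order in two variables~\cite{B91,B92} (see also~\cite{GMM}). Manno and Moreno~\cite{MM} proved that a third-order MAE can be recovered from the totality of its characteristics, its \emph{characteristic cone}. They also characterised, through this cone, the equations of Goursat type, which are given by a determinant.

Once solved for one derivative, a third-order MAE with constant coefficients is a completely exceptional system of three conservation laws for the other third derivatives. This paper deals with the problem of which it is a special case: to find \emph{all} the completely exceptional systems
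\begin{gather}\label{eq:system}
\sum_{i=1}^n\frac{\partial}{\partial x^i}f^i(u)=0,\qquad u\in U\subseteq\R^m,\quad f^i\colon U\to\R^m .
\end{gather}
Time is counted among the $x^i$, so there are $n-1$ space dimensions.

For $n=2$ such systems involve arbitrary functions. Agafonov and Ferapontov~\cite{AF1,AF2} described them as congruences of lines with degenerate focal variety, and rational fluxes appear under further assumptions, such as a third-order Hamiltonian structure~\cite{FPV}. For $n\geq3$ the classifications known to us concern two unknowns. The closest one is due to Doubrov, Ferapontov, Kruglikov and Novikov~\cite{DFKN2}. They showed, using computer algebra, that a non-degenerate completely exceptional pair of first-order equations in four variables is either a Monge--Amp\`ere system in the sense of~\cite{B97} or comes from a construction of Chasles (see~\cite{DFKN1} for three variables). Integrable two-component quasi-linear systems with $n\geq4$ are classified in~\cite{FKK}, and two-component conservation laws satisfying a more restrictive degeneracy condition are shown to be linear in~\cite{KW}.

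Here we solve the problem for every $m$ and every $n\geq4$, with or without an entropy, when the symbol is generic in an explicit sense. No integrability, symmetry or analyticity is assumed. For $n=3$, and for systems of higher order, we prove algebraicity but do not obtain normal forms.

\subsection*{The main idea: a resolution supported on the characteristics}

Complete exceptionality says that a certain tensor, made of the second derivatives of the fluxes, vanishes along the characteristic variety. We therefore need to know which tensors do so, and which tensors of higher degree have all their derivatives of this kind. We express both questions as the exactness of free complexes, of length at most four, built from the symbol. Wherever the symbol has corank at most one, these complexes reduce to those of a $1\times1$ matrix, for which exactness is evident. If the remaining points have large enough codimension, exactness extends across them. This is where four independent variables are needed. It follows that a completely exceptional system is determined by a low-order jet at one state, and each admissible jet is realised by an explicit rational system.

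\subsection*{Structure of the paper}

Section~\ref{sec:prelim} contains the definitions. The main results, Theorems~\ref{th:det}, \ref{th:ver} and~\ref{th:alg}, are stated in Section~\ref{sec:main}, together with examples which test their hypotheses. The complexes are studied in Section~\ref{sec:complexes}, and the theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:shocks} describes the characteristic cone and the shocks of the determinantal systems.

\subsection*{Notation and conventions}

Real data are of class $C^\infty$, and $m\geq2$ in~\eqref{eq:system}. Covectors $\xi$ are always allowed to be complex. The empty set has infinite codimension. We write $\partial_y$ for the derivative along a vector $y$, $\adj$ for the adjugate matrix, and $\pair{\cdot}{\cdot}$ for the standard bilinear form on $\C^m$. The symbol $O(j)$ stands for terms of order at least $j$.

\section{Preliminaries on symbols and complete exceptionality}\label{sec:prelim}

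\subsection{Conservation laws}

A \emph{symbol} is an $m\times m$ matrix $A(\xi)=\sum_i\xi_iA^i$ of linear forms on $\C^n$ with $P:=\det A\neq0$. We put
\[
\Sigma_c:=\{\xi\in\C^n\mid\dim\ker A(\xi)\geq c\}.
\]
A \emph{simple characteristic} is a covector $\xi$ at which $P$ vanishes and its differential does not. At such a point $A(\xi)$ has corank one. We always denote by $r$ and $l$ its right and left null vectors, scaled so that $\adj A(\xi)=r\,l$. If $P$ is square-free, the simple characteristics are dense in $\{P=0\}$.

For a system~\eqref{eq:system} we set $f(u,\xi):=\sum_i\xi_if^i(u)$. Its symbol at $u$ is the Jacobian matrix of $f(\cdot,\xi)$, whose determinant $P(u,\xi)$ is the \emph{characteristic polynomial}. Being square-free and being irreducible are open conditions on $P(u,\cdot)$.

\begin{Definition}\label{def:CE}
A system~\eqref{eq:system} with square-free characteristic polynomial is \emph{completely exceptional} if
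\begin{gather}\label{eq:CE}
l\,\partial_r^2f(u,\xi)=0
\end{gather}
for every $u$ and every simple characteristic $\xi$ at $u$.
\end{Definition}

Condition~\eqref{eq:CE} does not depend on the coordinates on $U$. By Jacobi's formula it reads $\partial_rP=0$.

\begin{Remark}
Suppose that the system is hyperbolic, with time $x^1$. For $\xi'=(\xi_2,\dots,\xi_n)$ in a dense open subset of $\R^{n-1}$, the $m$ roots $\xi_1=-\lambda(u,\xi')$ of $P$ are real and simple, and $\partial_rP=0$ is Lax's condition $\partial_r\lambda=0$. If it holds at these real covectors, then the entries of the row $(\partial P/\partial u)\adj A$ have zero remainder on division by $P$ with respect to $\xi_1$. So~\eqref{eq:CE} holds at complex covectors too, and Definition~\ref{def:CE} agrees with the usual one.
\end{Remark}

A system with a convex entropy can be written in the \emph{Godunov form}~\cite{God,FL}
\begin{gather}\label{eq:godunov}
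\sum_{i=1}^n\frac{\partial}{\partial x^i}\nabla L^i(q)=0,\qquad q\in\R^m,
\end{gather}
with scalar potentials $L^i$. Its symbol is the Hessian of $L(q,\xi):=\sum_i\xi_iL^i(q)$, hence it is symmetric, and~\eqref{eq:CE} becomes $\partial_r^3L(q,\xi)=0$. We shall not need convexity.

\begin{Definition}
A symbol is \emph{regular} if $P$ is square-free and $\codim\Sigma_2\geq4$. A symmetric symbol is \emph{s-regular} if $P$ is square-free, $\codim\Sigma_2\geq3$ and $\codim\Sigma_3\geq4$.
\end{Definition}

Matrices of corank at least $c$ have codimension $c^2$ among all matrices, and $c(c+1)/2$ among symmetric ones. So, by Bertini's theorem, for $n\geq4$ all symbols in a dense Zariski open set are regular, and all symmetric symbols in a dense Zariski open set are s-regular. Since $P$ vanishes to order at least $c$ on $\Sigma_c$, there is a simple test for $n=4$. A symbol is regular if the surface $\{P=0\}\subset\PP^3$ is nonsingular. A symmetric symbol is s-regular if the singularities of this surface are isolated double points.

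\subsection{Systems of higher order and the characteristic cone}\label{sec:cone}

In this subsection the data are holomorphic. Two kinds of systems can be described by a connected submanifold $\E$ of a vector space $V$, together with subspaces $N_\xi\subset V$.

\begin{itemize}
\item[(C)] For a system~\eqref{eq:system} with $P\neq0$, let $V=\Hom(\C^n,\C^m)$ and $N_\xi=\{p\in V\mid p(\xi)=0\}$. After shrinking $U$, the map $u\mapsto f(u,\cdot)$ is an embedding, and $\E$ is its image. We put $k=1$.
\item[(J)] For a system $G=0$ of $m\geq1$ equations of order $k\geq1$ in $m$ unknown functions, freeze the jet of order $k-1$. The derivatives of order $k$ range over the space $V$ of $\C^m$-valued forms of degree $k$ in $n$ variables. Let $\E\subset V$ be a connected piece of $\{G=0\}$ and let $N_\xi=\{a\,\xi^k\mid a\in\C^m\}$. The symbol at $p\in\E$ is $A(\xi)a=d_pG(a\,\xi^k)$. Its determinant $P(p,\xi)$ has degree $km$ in $\xi$ and is assumed non-zero.
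\end{itemize}

In both cases $\delta:=\dim\E$ equals $\codim N_\xi$. At a simple characteristic, $T_p\E\cap N_\xi$ is a line. It is spanned by the vector $y$ corresponding to $r$ in case (C), and by $y=r\,\xi^k$ in case (J). Complete exceptionality is the condition $\partial_yP=0$. In case (J) this is the condition used in~\cite{B91,B92,DFKN2}.

In the chart $\xi=(1,z)$, $z\in\C^{n-1}$, put $\Pi_zp:=p(\xi)$ in case (C), and $\Pi_zp:=p-p(e_1)\xi^k$ in case (J), where $e_1$ is the first basis vector. Then $\Pi_z$ maps $V$ onto a fixed space $\C^\delta$, its kernel is $N_\xi$, and its entries have degree at most $k$ in $z$. The map
\[
\pi\colon V\times\C^{n-1}\to\C^{n-1}\times\C^\delta,\qquad\pi(p,z)=(z,\Pi_zp),
\]
assigns to $p$ its Cauchy datum on the hyperplane $\ker\xi$. Following~\cite{MM}, we call the image under $\pi$ of
\[
Z:=\{(p,z)\in\E\times\C^{n-1}\mid P=0\}
\]
the \emph{characteristic cone}. At a simple characteristic, the differential of $\pi|_{\E\times\C^{n-1}}$ has kernel spanned by $(y,0)$. Complete exceptionality says that this vector is tangent to $Z$. Thus the cone has codimension two, instead of one.

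\section{Description of the main results}\label{sec:main}

\begin{Theorem}\label{th:det}
Suppose that the symbol $A$ of~\eqref{eq:system} at $u_0$ is regular. Then the system is completely exceptional near $u_0$ if and only if there are local coordinates $v=u-u_0+O(2)$ and a linear map $B\colon\R^m\to\mathfrak{gl}(m,\R)$ such that
\begin{gather}\label{eq:det}
f^i=f^i(u_0)+\big(I-B(v)\big)^{-1}A^iv,\qquad i=1,\dots,n .
\end{gather}
One can take $\tr B=0$, and then $B$ is unique.
\end{Theorem}

We call the systems~\eqref{eq:det} \emph{determinantal}, for a reason explained in Section~\ref{sec:shocks}. A symmetric symbol is never regular, and systems with an entropy have a different normal form.

\begin{Theorem}\label{th:ver}
Suppose that the symbol $A$ of~\eqref{eq:godunov} at $q_0$ is s-regular. The following statements, understood near $q_0$, are equivalent.
\begin{enumerate}
\item[$1)$] The system is completely exceptional.
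\item[$2)$] The graph of $(L^1,\dots,L^n)$ is a projection of the quadratic Veronese variety. That is, there are local coordinates $v$ and polynomials $Q_0,\dots,Q_{m+n}$ of degree at most two in $v$, with $Q_0$ non-vanishing, such that $q_a=Q_a/Q_0$ and $L^i=Q_{m+i}/Q_0$.
\item[$3)$] There are a homogeneous quadratic map $\Gamma\colon\R^m\to\R^m$, a quadratic form $\kappa$ and affine functions $\ell^i$ such that
\begin{gather}\label{eq:ver}
q=q_0+\frac{v-\Gamma(v)}{1+\kappa(v)},\qquad L^i=\ell^i(q)+\frac{\pair{v}{A^iv}}{2(1+\kappa(v))}.
\end{gather}
\end{enumerate}
The pair $(\Gamma,\kappa)$ is unique.
\end{Theorem}

So, up to changes of coordinates and additive constants, the completely exceptional systems with a given regular symbol at $u_0$ depend on exactly $m(m^2-1)$ parameters. Up to affine terms, the potentials with a given s-regular symbol depend on exactly $m(m+1)^2/2$ parameters. In both cases smooth fluxes are automatically algebraic. Moreover, a completely exceptional system with regular symbol which agrees with a linear system to second order at one state is linear in suitable coordinates near that state.

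Algebraicity holds under a different hypothesis, which allows two space dimensions, arbitrary singularities of the characteristic variety, and any order.

\begin{Theorem}\label{th:alg}
Let $n\geq3$, and let $\E\subset V$ be a holomorphic completely exceptional system of type {\rm (C)} or {\rm (J)}. If its characteristic polynomial is irreducible at one point, then $\E$ is contained in an algebraic subvariety of $V$ of dimension $\dim\E$.
\end{Theorem}

\subsection{Some examples}

\begin{Example}
The two-component system studied in~\cite[Section~3.1]{FKK} has the potentials
\[
L^1=-\frac{q_1^2}{4q_2}-2\sqrt{q_2},\qquad L^2=\frac{q_1}{\sqrt{q_2}},\qquad L^3=-2\sqrt{q_2}.
\]
With $q=(v_1v_2,v_2^2)$ they become $-v_1^2/4-2v_2$, $v_1$ and $-2v_2$, so their graph is the Veronese surface. The case $m=2$, $n=3$ is the only one with $n<4$ in which s-regular symbols exist. In this case Theorem~\ref{th:ver} amounts to C.~Segre's characterisation of the Veronese surface by the indeterminacy of its principal curves~\cite{Segre}.
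\end{Example}

\begin{Example}
For an arbitrary function $g$, consider the system
\[
\rho_t+a_x+b_y=0,\qquad a_t+\rho_x-g(\rho)_y=0,\qquad b_t+\rho_y+g(\rho)_x=0 .
\]
Its characteristic polynomial $\xi_1(\xi_1^2-\xi_2^2-\xi_3^2)$ does not depend on the state, so the system is completely exceptional. At real states $\Sigma_2=\{0\}$, which has codimension three. Hence the number four cannot be lowered in the hypothesis of Theorem~\ref{th:det}, and ``irreducible'' cannot be replaced by ``square-free'' in Theorem~\ref{th:alg}.
\end{Example}

\begin{Example}
Let $(L^1,\dots,L^4)=(q_2q_3,\,q_1q_3,\,q_1q_2,\,q_1q_2q_3)$, whose graph is the Segre variety $\PP^1\times\PP^1\times\PP^1$. Then $P=2\prod_{a=1}^3(\xi_a+\xi_4q_a)$. At a simple zero of the $a$th factor we have $r_a=0$, so the system is completely exceptional. At $q=0$ both $\Sigma_2$ and $\Sigma_3$ are the $\xi_4$-axis. Since $A^4=0$ while $L^4$ is not affine, \eqref{eq:ver} fails. So the condition on $\Sigma_3$ cannot be omitted from Theorem~\ref{th:ver}.
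\end{Example}

Systems with multiple characteristic sheets, such as three-dimensional gas dynamics, lie outside the scope of all three theorems.

\section{The complexes associated with a symbol}\label{sec:complexes}

\subsection{Construction}

Let $R$ be a commutative $\C$-algebra and $A$ an $m\times m$ matrix over $R$. In this subsection any $m\geq0$ is allowed. Let
\[
K=R[v_1,\dots,v_m]\otimes\Lambda[\theta_1,\dots,\theta_m],\qquad d\theta_a=(Av)_a,\qquad dv_a=0,
\]
be the Koszul complex of the linear forms $(Av)_a$. The \emph{homological degree} of a monomial is the number of $\theta$'s in it, and it is written as a subscript. Let $K^j$ be the subcomplex of polynomials of total degree $j$ in $(v,\theta)$. It is the $j$th graded symmetric power of $K^1$, the standard complex used to resolve symmetric powers of a module (see~\cite{Weyman}). Tensor products are over $R$, with the usual sign rule.

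Let $D^j:=\Hom_R(K^1,K^j)$, with the graded commutator $[d,\cdot\,]$ as differential. We write its elements as vector fields
\[
X=\sum_a\big(g_a\partial_{v_a}+h_a\partial_{\theta_a}\big),\qquad g_a=X(v_a),\quad h_a=X(\theta_a).
\]
We index $D^j$ by giving $\partial_{\theta_a}$ homological degree $0$ and $\partial_{v_a}$ homological degree $1$, so that it lies in degrees $0,\dots,j+1$. Then $D^j_0$ is the module of vector-valued forms of degree $j$ in $v$, and the differential $D^j_1\to D^j_0$ is
\begin{gather}\label{eq:d1}
\gamma(v)\cdot\partial_v+\big(B(v)\theta\big)\cdot\partial_\theta\longmapsto B(v)Av-A\gamma(v).
\end{gather}
Here $\gamma$ is vector-valued of degree $j$ and $B$ is matrix-valued of degree $j-1$.

We use three operations.
\begin{itemize}
\item The Euler field $\varepsilon=\sum_a(v_a\partial_{v_a}+\theta_a\partial_{\theta_a})$ satisfies $[d,g\varepsilon]=(dg)\varepsilon$. Hence $K^1\varepsilon$ is a subcomplex of $D^2$. It has no terms of homological degree $0$.
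\item The polarisation $\Delta\colon K^j\to K^1\otimes K^{j-1}$ is $\Delta g=\sum_xx\otimes\partial_xg$, where $x$ runs over the $2m$ generators. It is a component of the algebra homomorphism $x\mapsto x\otimes1+1\otimes x$, so it is a chain map. Applied to coefficients, it gives a chain map $\Delta\colon D^j\to K^1\otimes D^{j-1}$.
\item If $A$ is symmetric, then $\omega=\sum_a(v_a\otimes\theta_a-\theta_a\otimes v_a)$ is a cycle. Multiplying its second factor by $K^2$ gives a subcomplex $\omega K^2$ of $K^1\otimes K^3$.
\end{itemize}
Define
\[
\T:=\frac{D^2}{K^1\varepsilon},\qquad\W:=\frac{K^1\otimes\T}{\Delta D^3},
\]
and, for symmetric $A$,
\[
\T':=K^3,\qquad\W':=\frac{K^1\otimes K^3}{\Delta K^4+\omega K^2}.
\]
The complexes $\T,\T'$ lie in degrees $0,\dots,3$, and $\W,\W'$ lie in degrees $0,\dots,4$. Equivalent matrices give isomorphic $\T$ and $\W$. Congruent symmetric matrices give isomorphic $\T'$ and $\W'$.

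\begin{Lemma}\label{lem:local}
The four complexes consist of free modules and have the following properties.
\begin{enumerate}
\item[$1)$] If $A=A'\oplus A''$ with $A''$ invertible, then each of them is mapped quasi-isomorphically onto the corresponding complex of $A'$ by deleting the variables of the second block.
\item[$2)$] If $m=1$ and $A=(a)$, then $\T$ and $\T'$ are isomorphic to $R\xrightarrow{\,a\,}R$, in degrees $1$ and $0$, while $\W=\W'=0$.
\item[$3)$] If $m=2$, then $\T'_3=0$ and $\W'_4=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The quotients are the cokernels of the maps
\begin{gather}\label{eq:three}
K^1\to D^2,\qquad D^3\to K^1\otimes\T,\qquad K^4\oplus K^2\to K^1\otimes K^3 .
\end{gather}
These are defined over $\C$ and do not involve $A$. We check that they are injective, which gives freeness. This is clear for the first one.

If $X$ lies in the kernel of the second, then $\partial_xX\in K^1\varepsilon$ for every generator $x$. Euler's identity gives $X=g\varepsilon$ with $g\in K^2$, and we may assume $g$ homogeneous. Since $\partial_{\theta_1}X=(\partial_{\theta_1}g)\varepsilon\pm g\partial_{\theta_1}$, we get $g\partial_{\theta_1}=h\varepsilon$ for some $h$. The coefficient of $\partial_{v_1}$ shows that $hv_1=0$. So $h=0$ and $g=0$.

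For the third map, suppose that $\Delta g+\omega h=0$. The multiplication $K^1\otimes K^3\to K^4$ sends $\Delta g$ to $4g$ and $\omega h$ to zero. So $g=0$, and then $h=0$.

1) We have $K^1(A)=K^1(A')\oplus K^1(A'')$, and the second summand and its dual are contractible. A tensor product with a contractible factor is contractible, and in characteristic zero symmetric powers are direct summands of tensor powers. Hence the projections onto the complexes of $A'$ are quasi-isomorphisms for $K^j$, $D^j$ and their tensor products with $K^1$. They commute with the injections~\eqref{eq:three}, and the five lemma applies.

2) Here $K^j$ has rank $2$ and $D^j$ has rank $4$, for $j\geq1$. The complex $\T'$ has basis $v^2\theta$, $v^3$. Since $v\varepsilon=v^2\partial_v+v\theta\partial_\theta$ and $\theta\varepsilon=v\theta\partial_v$, the complex $\T$ has basis $-v^2\partial_v$, $v^2\partial_\theta$. In both cases the differential is multiplication by $a$. The ranks of $\W$ and $\W'$ are $4-4$ and $4-2-2$.

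3) A product of three $\theta$'s vanishes when $m=2$.
\end{proof}

\subsection{Exactness}

From now on $R=\C[\xi_1,\dots,\xi_n]$ and $A$ is a symbol. We use the acyclicity lemma of Peskine and Szpiro~\cite[Lemme~1.8]{PS} in the following form. \emph{Over a regular local ring of dimension $h$, a complex of finite free modules lying in degrees $0,\dots,h$, whose homology in positive degrees has finite length, has no homology in positive degrees.}

\begin{Proposition}\label{prop:exact}
If $A$ is regular, then $\T$ and $\W$ have no homology in positive degrees, and every associated prime of $H_0(\T)$ is generated by an irreducible factor of $P$. If $A$ is s-regular, the same holds for $\T'$ and $\W'$.
\end{Proposition}

\begin{proof}
We treat the two cases together and omit the primes from $\T'$ and $\W'$. Let $\mathfrak p\subset R$ be a prime ideal of height $h$, and let $c$ be the corank of $A$ over its residue field. Over $R_{\mathfrak p}$ the matrix $A$ is equivalent (congruent, in the symmetric case) to $A'\oplus A''$, where $A'$ has size $c$ and $A''$ is invertible. We apply Lemma~\ref{lem:local}.

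If $c\leq1$, then $\W_{\mathfrak p}$ is exact and $\T_{\mathfrak p}$ is a resolution of $R_{\mathfrak p}/(P)$.

If $c\geq2$, then the variety of $\mathfrak p$ lies in $\Sigma_c$. So either $h\geq4$, or we are in the symmetric case with $c=2$ and $h=3$. In both situations $\W_{\mathfrak p}$ is quasi-isomorphic to a free complex in degrees $0,\dots,h$, and $\T_{\mathfrak p}$ to one in degrees $0,\dots,h-1$.

Suppose that one of the complexes has homology in positive degrees, and take $\mathfrak p$ minimal in the support of this homology. Then $c\geq2$, and the localised homology has finite length. This contradicts the acyclicity lemma.

It follows that, when $c\geq2$, the module $H_0(\T)_{\mathfrak p}$ has projective dimension at most $h-1$. By the Auslander--Buchsbaum formula it has positive depth, so $\mathfrak p$ is not an associated prime. When $c\leq1$ this module is $R_{\mathfrak p}/(P)$, and $\mathfrak p$ is associated only if it is minimal over $(P)$.
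\end{proof}

\subsection{Forms vanishing on the characteristics}

Let $\varphi(v,\xi)$ be homogeneous in $v\in\C^m$ and linear in $\xi$. Its degree in $v$ is called its degree. If $\varphi$ is vector-valued, we call it \emph{exceptional} when $l\,\varphi(r,\xi)=0$ at every simple characteristic of $A$. If $\varphi$ is scalar, we call it exceptional when $\varphi(r,\xi)=0$ at every simple characteristic. Derivatives of these forms are taken with respect to $v$. The maps $B$, $\gamma$, $\eta$, $\Gamma$, $\kappa$ below do not depend on $\xi$.

\begin{Proposition}\label{prop:forms}
Let $A$ be regular.
\begin{enumerate}
\item[$1)$] Every exceptional vector-valued quadratic form equals $B(v)A(\xi)v-A(\xi)\gamma(v)$, with $B$ linear and $\gamma$ quadratic. The pair $(B,\gamma)$ is unique up to adding $(\eta(v)I,\eta(v)v)$, where $\eta$ is any linear form.
\item[$2)$] A vector-valued cubic form whose first derivatives are exceptional equals $A(\xi)\gamma(v)$, with $\gamma$ cubic.
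\end{enumerate}
\end{Proposition}

\begin{proof}
All differentials raise the degree in $\xi$ by exactly one. So a boundary has no term independent of $\xi$, and Proposition~\ref{prop:exact} gives the following fact.
\begin{quote}
$(*)$ In $\T$ and in $\W$, a cycle of homological degree $1$ which is independent of $\xi$ is zero.
\end{quote}

1) Regard the form $\varphi$ as an element of $\T_0=D^2_0$. Let $\mathfrak p$ be generated by an irreducible factor of $P$. Since $P$ is square-free, $A$ has corank one at $\mathfrak p$, and $H_0(\T)_{\mathfrak p}=R_{\mathfrak p}/(P)$ is the residue field. In the bases which split $A$ as $(a)\oplus A''$, the class of $\varphi$ is its coefficient of $v_1^2\partial_{\theta_1}$. Up to a unit, this is the rational function $l\,\varphi(r,\xi)$ on the variety of $\mathfrak p$, which vanishes.

So the class of $\varphi$ vanishes in the localisation at every associated prime, and hence in $H_0(\T)$. As $\varphi$ is linear in $\xi$, it is the boundary of an element independent of $\xi$. Existence now follows from~\eqref{eq:d1}, and uniqueness from $(*)$.

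2) Let $\psi\in D^3_0$ be the cubic form. By 1), $\partial_{v_a}\psi=[d,X_a]$ with $X_a\in D^2_1$ independent of $\xi$. The element $\beta:=\sum_av_a\otimes X_a$ has boundary $\Delta\psi$, so it defines a cycle of $\W$. By $(*)$,
\[
\beta\equiv\Delta Y\pmod{K^1\otimes K^1\varepsilon},\qquad Y=\gamma(v)\cdot\partial_v+\big(B(v)\theta\big)\cdot\partial_\theta\in D^3_1,
\]
with $Y$ independent of $\xi$. Neither $\beta$ nor an element of $K^1\otimes K^1\varepsilon$ has a component in $\theta_a\otimes D^2_0$. The component of $\Delta Y$ there is the $a$th column of $B$. Hence $B=0$. Taking boundaries gives $\Delta\psi=\Delta[d,Y]$, that is, $\psi=-A(\xi)\gamma(v)$.
\end{proof}

\begin{Proposition}\label{prop:sforms}
Let $A$ be s-regular.
\begin{enumerate}
\item[$1)$] Every exceptional scalar cubic form equals $\pair{\Gamma(v)}{A(\xi)v}$ for a unique quadratic map $\Gamma$.
\item[$2)$] A scalar quartic form whose first derivatives are exceptional equals $\kappa(v)\pair{v}{A(\xi)v}$, with $\kappa$ quadratic.
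\item[$3)$] A scalar quintic form whose second derivatives are exceptional is zero.
\end{enumerate}
\end{Proposition}

\begin{proof}
Fact $(*)$ now holds for $\T'$ and $\W'$. Item 1) is proved exactly as before, because the boundary of $\sum_a\Gamma_a\theta_a\in\T'_1$ is $\pair{\Gamma}{Av}$.

2) Let $\psi$ be the quartic form. By 1), $\partial_{v_a}\psi=dX_a$ with $X_a\in K^3_1$ independent of $\xi$. Again $\beta:=\sum_av_a\otimes X_a$ has boundary $\Delta\psi$, and $(*)$ gives
\[
\beta=\Delta Y+\omega\kappa,\qquad Y=\sum_a\gamma_a(v)\theta_a\in K^4_1,\quad\kappa\in K^2_0,
\]
with $Y$ and $\kappa$ independent of $\xi$. The component in $\theta_a\otimes K^3_0$ reads $0=\gamma_a-v_a\kappa$. Taking boundaries, we obtain $\psi=dY=\kappa\pair{v}{Av}$.

3) Let $\chi$ be the quintic form and put $a_\xi:=\pair{v}{A(\xi)v}$. By 2), $\partial_{v_b}\chi=\kappa_b\,a_\xi$ for each $b$. Euler's identity gives $\chi=c\,a_\xi$, with $c$ a cubic form independent of $\xi$. Therefore $a_\xi$ divides $c\,\partial_{v_b}a_\xi$ for all $b$. If $P(\xi)\neq0$, then $a_\xi$ has rank $m\geq2$, so its derivatives have no common factor, and $a_\xi$ divides $c$.

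If $c\neq0$, it has only finitely many quadratic divisors up to scale. Then all the matrices $A(\xi)$ are proportional, and $P$ is the $m$th power of a linear form. This is impossible, since $P$ is square-free.
\end{proof}

When the symbol and the forms are real, we may take $B$, $\gamma$, $\Gamma$ and $\kappa$ real, by passing to real parts.

\section{Proof of the main results}\label{sec:proofs}

\subsection{Determination by a finite jet}

For a smooth map $g$ from a neighbourhood of $0\in\R^m$ to a real vector space, let $g_{[j]}(u)$ be the term of degree $j$ of its Taylor expansion at $u$. The next lemma is the usual uniqueness principle for equations of finite type.

\begin{Lemma}\label{lem:finite}
Let $s,t\geq1$. Let $\Lambda(a)$ be a linear map from the forms of degree $s$ to a fixed finite-dimensional space, depending smoothly on a form $a$ of degree $s-1$ near $a_0$. Suppose that zero is the only form of degree $s+t$ all of whose derivatives of order $t$ lie in $\ker\Lambda(a_0)$. Then a germ at $0$ of a solution of
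\begin{gather}\label{eq:finite}
\Lambda\big(g_{[s-1]}\big)\,g_{[s]}=0,\qquad g_{[s-1]}(0)=a_0,
\end{gather}
is determined by its jet of order $s+t-1$ at $0$.
\end{Lemma}

\begin{proof}
Differentiate~\eqref{eq:finite} $t$ times. The result is a linear system for $g_{[s+t]}$, whose matrix depends only on $g_{[s-1]}$ and whose right-hand side is a smooth function of the $(s+t-1)$-jet. The matrix is injective at $a_0$, so it has a smooth left inverse nearby. Thus $g_{[s+t]}$ is a fixed smooth function of the $(s+t-1)$-jet. Along each ray from $0$ this jet solves a fixed smooth ordinary differential equation, and it is determined by its initial value.
\end{proof}

To apply the lemma, fix a symbol $A$ with square-free determinant. By the implicit function theorem, a simple characteristic of $A$ and its null vectors extend to smooth functions $\xi(a)$, $r(a)$, $l(a)$ of a symbol $a$ near $A$. Since the space of forms of a given degree is finite-dimensional, finitely many simple characteristics suffice to test whether a form is exceptional for $A$. We let $\Lambda(a)$ consist of the corresponding functionals
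\[
\varphi\mapsto l(a)\,\varphi\big(r(a),\xi(a)\big)\quad\text{for \eqref{eq:system}},\qquad
\varphi\mapsto\varphi\big(r(a),\xi(a)\big)\quad\text{for \eqref{eq:godunov}}.
\]
The fluxes of any completely exceptional system with symbol $A$ at $0$ then satisfy~\eqref{eq:finite} with $s=2$. In the Godunov case, the potentials satisfy it with $s=3$.

\subsection{Proof of Theorem~\ref{th:det}}

We may assume that $u_0=0$ and $f^i(0)=0$.

Suppose that~\eqref{eq:det} holds, so that $(I-B(v))f(v,\xi)=A(\xi)v$. Differentiating twice along a constant vector $r$, we get
\[
\big(I-B(v)\big)\partial_r^2f=2B(r)\,\partial_rf .
\]
If $r$ is a null vector of the symbol at $(v,\xi)$, the right-hand side vanishes. This proves~\eqref{eq:CE}.

Conversely, let the system be completely exceptional, and write
\[
f(u,\xi)=A(\xi)u+\varphi(u,\xi)+O(3).
\]
The quadratic form $\varphi$ is exceptional. By Proposition~\ref{prop:forms}, $\varphi=B(u)A(\xi)u-A(\xi)\gamma(u)$ for a unique pair $(B,\gamma)$ with $\tr B=0$. Put
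\[
\tilde f(u,\xi):=\big(I-B(v)\big)^{-1}A(\xi)v,\qquad v=u-\gamma(u).
\]
This system is completely exceptional, and it has the same $2$-jet at $0$ as $f$.

After a linear change of the independent variables, $A^1$ is invertible. Define
\[
g:=(f^2,\dots,f^n)\circ(f^1)^{-1},\qquad\tilde g:=(\tilde f^2,\dots,\tilde f^n)\circ(\tilde f^1)^{-1}.
\]
The systems $(\mathrm{id},g)$ and $(\mathrm{id},\tilde g)$ are completely exceptional, have the same $2$-jet at $0$, and have there the regular symbol $A(\xi)(A^1)^{-1}$. We apply Lemma~\ref{lem:finite} to $g$ and $\tilde g$, with $s=2$ and $t=1$.

Its hypothesis concerns cubic forms $\psi(v,\xi)$ which have exceptional first derivatives and vanish at $\xi=(1,0,\dots,0)$. By Proposition~\ref{prop:forms}, such a form equals $A(\xi)(A^1)^{-1}\gamma'(v)$ for some cubic map $\gamma'$. Evaluation at $\xi=(1,0,\dots,0)$ gives $\gamma'=0$, so the hypothesis holds.

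Hence $g=\tilde g$ near $0$, that is, $f=\tilde f\circ(\tilde f^1)^{-1}\circ f^1$. Since $(\tilde f^1)^{-1}\circ f^1$ is tangent to the identity, this is~\eqref{eq:det}. Finally, any representation~\eqref{eq:det}, with $v=u-\gamma(u)+O(3)$, gives $\varphi=B(u)A(\xi)u-A(\xi)\gamma(u)$. So a trace-free $B$ is unique.\qed

\subsection{Proof of Theorem~\ref{th:ver}}

The implication $3)\Rightarrow2)$ is obvious.

\emph{Proof of $2)\Rightarrow1)$.} The parametrisation is rational, so it extends to complex $v$. Fix a point $v_*$ and a simple characteristic $\xi$ there. Let $\ell(q)$ be the affine function tangent to $L(\cdot,\xi)$ at $q(v_*)$. Then
\[
L(q,\xi)-\ell(q)=\frac{Q(v)}{Q_0(v)},
\]
where $Q$ has degree at most two and vanishes at $v_*$ together with its differential. So $Q$ is a quadratic form in $v-v_*$. Its kernel is the line corresponding to $r$, and $Q/Q_0$ vanishes to second order along this line. Hence $\nabla L(\cdot,\xi)$ is constant on a curve through $q(v_*)$ tangent to $r$. Differentiating twice along this curve and multiplying by $l$ gives~\eqref{eq:CE}.

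\emph{Proof of $1)\Rightarrow3)$.} We may assume that $q_0=0$ and that $L$ has no affine part. Let $L_{\Gamma,\kappa}(q,\xi)$ be the potential defined by~\eqref{eq:ver} with $\ell^i=0$. It is completely exceptional by the previous step. Inverting the first formula in~\eqref{eq:ver} gives $v=q+\Gamma(q)+O(3)$, and $\kappa$ first contributes to $v$ through the cubic term $\kappa(q)q$. Therefore
\begin{align}
L_{\Gamma,0}&=\tfrac12\pair{q}{A(\xi)q}+\pair{\Gamma(q)}{A(\xi)q}+O(4),\label{eq:exp3}\\
L_{\Gamma,\kappa}-L_{\Gamma,0}&=\tfrac12\kappa(q)\pair{q}{A(\xi)q}+O(5).\label{eq:exp4}
\end{align}

The cubic term of $L$ is exceptional. By item 1) of Proposition~\ref{prop:sforms} and~\eqref{eq:exp3}, there is a unique $\Gamma$ such that $L-L_{\Gamma,0}=\psi+O(5)$, with $\psi$ quartic. Both $L$ and $L_{\Gamma,0}$ satisfy~\eqref{eq:finite} with $s=3$. Differentiate these two equations once at $0$ and subtract. Since the $3$-jets agree, we find that the first derivatives of $\psi$ are exceptional. By item 2) and~\eqref{eq:exp4}, there is a unique $\kappa$ such that $L$ and $L_{\Gamma,\kappa}$ have the same $4$-jet.

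Item 3) is the hypothesis of Lemma~\ref{lem:finite} for $s=3$ and $t=2$. So $L=L_{\Gamma,\kappa}$ near $0$.\qed

\subsection{Proof of Theorem~\ref{th:alg}}

We first show that the characteristic cone is algebraic, and then recover $\E$ from it. The first part bounds a Hilbert function by counting jets, a classical method for proving algebraicity (see~\cite{Bost}). The differentiation with respect to a parameter in Lemma~\ref{lem:order} is borrowed from Ein, K\"uchle and Lazarsfeld~\cite{EKL}.

We use the notation of Section~\ref{sec:cone}; note that $\delta\geq2$. Shrinking $\E$ does not change its Zariski closure, so we may assume that $P(p,\cdot)$ is irreducible for all $p\in\E$.

\begin{Lemma}\label{lem:span}
Fix $p\in\E$, and let $\xi$ range over a non-empty open set of simple characteristics at $p$. Then the vectors $y$ span $T_p\E$, and $\bigcap_\xi(T_p\E+N_\xi)=T_p\E$.
\end{Lemma}

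\begin{proof}
By irreducibility, a polynomial which vanishes at all these $\xi$ is divisible by $P$.

Consider case (C). If a covector $\eta$ annihilates every $r$, then $\eta\adj A$ is divisible by $P$ and has degree $m-1$. So $\eta=0$. If $\varphi\in T_p\E+N_\xi$ for all $\xi$, then $\varphi(\xi)$ lies in the image of $A(\xi)$. Hence $(\adj A)\varphi=P\,t$ for a vector $t$, which is constant for degree reasons. Thus $\varphi(\xi)=A(\xi)t$, that is, $\varphi\in T_p\E$.

Consider case (J). Let $\eta\in V^*$ annihilate every $y$, and define the row $b(\xi)$ by $b(\xi)a=\eta(a\,\xi^k)$. Then $b\adj A=P\,c$ for a constant row $c$, so $b=cA$. The vectors $a\,\xi^k$ span $V$, so $\eta=c\,d_pG$, which vanishes on $T_p\E$. If $\varphi\in T_p\E+N_\xi$ for all $\xi$, then $(\adj A)\,d_pG(\varphi)$ is divisible by $P$ and has degree $k(m-1)$. So $d_pG(\varphi)=0$.
\end{proof}

Fix $p_0\in\E$, put $T=T_{p_0}\E$, and take local coordinates $t\in T$ on $\E$ centred at $p_0$. After a linear change of the independent variables and division by a unit, $P(p,z)$ is monic of degree $km$ in the last variable $z_{n-1}$. Let $C\subset\C^{n-1}$ be the irreducible hypersurface $P(p_0,z)=0$.

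\begin{Lemma}\label{lem:order}
There is a constant $c$ with the following property. Let $h(t,z)$ be a polynomial, homogeneous of degree $j$ in $t$ and of degree at most $e$ in $z$, which does not vanish identically on $T\times C$. If $\partial_{y(z)}h(\cdot,z)=0$ at every simple characteristic $z\in C$, then $j\leq ce$.
\end{Lemma}

\begin{proof}
Cut $C$ with $n-3$ general hypersurfaces of degree $\delta$. By Bertini's theorem we get an irreducible curve $C'$, of degree at most $km\delta^{n-3}$. Any $\delta+1$ distinct points impose independent conditions on such hypersurfaces, so a general $C'$ passes through a general $(\delta+1)$-tuple of points of $C$. We may therefore assume that $h$ is not identically zero on $T\times C'$ and, by Lemma~\ref{lem:span}, that the vectors $y$ along $C'$ span $T$.

Let $\tau$ be a local parameter at a general point of $C'$. The forms $h(\cdot,\tau)$ span a space $W$ of dimension $\nu$, with $1\leq\nu\leq e\deg C'+1$. We claim that $\partial_{y(\tau)}^{i+1}\partial_\tau^ih=0$ for all $i$. This holds for $i=0$. Differentiating the identity for $i$ with respect to $\tau$ gives
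\[
(i+1)\,\partial_{y'}\partial_y^{i}\partial_\tau^ih+\partial_y^{i+1}\partial_\tau^{i+1}h=0,
\]
and applying $\partial_y$ gives the identity for $i+1$.

For general $\tau$ the Wronskian does not vanish, so the forms $\partial_\tau^ih$ with $i<\nu$ span $W$. Thus $\partial_{y(\tau)}^\nu W=0$. Choose $\delta$ general values of $\tau$ for which the vectors $y(\tau)$ form a basis of $T$. In the corresponding coordinates, the elements of $W$ have degree less than $\nu$ in each variable. Hence $j\leq\delta(\nu-1)\leq km\delta^{n-2}e$.
\end{proof}

Let $Z_0\subset Z$ be a small connected neighbourhood of a simple characteristic at $p_0$. It is a manifold of dimension $\delta+n-2$, and it submerses to $\E$. Let $\Phi$ be the Zariski closure of $\pi(Z_0)$.

\begin{Lemma}\label{lem:cone}
The variety $\Phi$ has dimension $\delta+n-3$, which is the rank of $\pi|_{Z_0}$.
\end{Lemma}

\begin{proof}
By complete exceptionality, the kernel of $d(\pi|_{Z_0})$ is spanned by $(y,0)$. This gives the rank, and the inequality $\dim\Phi\geq\delta+n-3$.

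Let $H$ be a polynomial of degree at most $e$ on $\C^{n-1}\times\C^\delta$. Let $h(t,z)$ be the remainder of $H\circ\pi|_{\E\times\C^{n-1}}$ on division by $P$ with respect to $z_{n-1}$. It is holomorphic in $t$, of degree at most $ke$ in $z$, and of degree less than $km$ in $z_{n-1}$. If $h=0$, then $H$ vanishes on $\Phi$. So it is enough to show that the space $\mathcal R_e$ of these remainders has dimension at most a constant times $e^{\delta+n-3}$.

Let $h\neq0$, and let $h_j(t,z)$ be its term of lowest degree $j$ in $t$. Because of its degree in $z_{n-1}$, it does not vanish identically on $T\times C$. On $Z$ we have $h=H\circ\pi$, so $\partial_yh=0$ at all simple characteristics. Given a simple $z\in C$ and $t\in T$, evaluate this identity on a curve $(st,z(s))$ in $Z$ with $z(0)=z$. The coefficient of $s^{j-1}$ gives
\begin{gather}\label{eq:leading}
\partial_{y(z)}h_j(t,z)=0
\end{gather}
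(for $j=0$ this is trivial). Lemma~\ref{lem:order} now shows that $j\leq cke$.

Fix a hyperplane $T'\subset T$ which does not contain $y(z)$ for general $z\in C$. By~\eqref{eq:leading}, $h_j$ is determined by its restriction to $T'\times C$. So the lowest terms of degree $j$ span a space of dimension at most a constant times $(j+1)^{\delta-2}e^{n-2}$. Filter $\mathcal R_e$ by the order of vanishing at $t=0$, and sum over $j\leq cke$. This gives the required bound.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:alg}]
Let $\overline\E\subset V$ and $\overline Z\subset V\times\C^{n-1}$ be the Zariski closures of $\E$ and $Z_0$. They are irreducible, the projection $\overline Z\to\overline\E$ is dominant, and $\pi(\overline Z)\subseteq\Phi$. By generic smoothness, there is a non-empty open set of points $(p,z)\in Z_0$ such that $\overline Z$, $\overline\E$ and $\Phi$ are smooth at $(p,z)$, $p$ and $\pi(p,z)$, and $\overline Z\to\overline\E$ is a submersion at $(p,z)$. At such a point $T\Phi=d\pi(TZ_0)$, by Lemma~\ref{lem:cone}.

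Let $\varphi\in T_p\overline\E$, and lift it to $(\varphi,\dot z)\in T\overline Z$. There is $(\varphi',\dot z')\in TZ_0$ with the same image under $d\pi$. Then $\dot z=\dot z'$ and $\Pi_z(\varphi-\varphi')=0$, so $\varphi\in T_p\E+N_\xi$. For fixed $p$ this holds on an open set of simple characteristics. By Lemma~\ref{lem:span}, $\varphi\in T_p\E$. Therefore $\dim\overline\E=\dim\E$.
\end{proof}

\section{The characteristic cone and the shocks of determinantal systems}\label{sec:shocks}

Consider the system $f(v,\xi)=(I-B(v))^{-1}A(\xi)v$ on the whole open set where $I-B(v)$ is invertible. For a Cauchy datum $(\xi,w)\in\C^n\times\C^m$, define an $m\times(m+1)$ matrix $M(\xi,w)$ by
\[
M(\xi,w)(x,s):=A(\xi)x+B(x)w-sw,\qquad x\in\C^m,\ s\in\C .
\]
Its entries are linear in $(\xi,w)$. The next proposition shows that the characteristic cone is the locus where $M$ drops rank, among the Cauchy data which are attained. In this sense the systems~\eqref{eq:det} resemble the Goursat-type equations of~\cite{MM}: one linear object encodes both the equation and its characteristics.

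\begin{Proposition}
Let $w=f(v,\xi)$.
\begin{enumerate}
\item[$1)$] The covector $\xi$ is characteristic at $v$ if and only if $\rank M(\xi,w)<m$. Otherwise $v$ is the only state with Cauchy datum $(\xi,w)$, and $(v,1)$ spans $\ker M(\xi,w)$.
\item[$2)$] If $v'\neq v$ satisfies the Rankine--Hugoniot condition $f(v',\xi)=f(v,\xi)$, then $f(\cdot,\xi)$ is constant on the line through $v$ and $v'$, wherever it is defined. So every shock, whatever its amplitude, is a contact discontinuity.
\end{enumerate}
\end{Proposition}

\begin{proof}
The equation $f(v,\xi)=w$ is equivalent to $M(\xi,w)(v,1)=0$. Its solutions $v$ therefore fill an affine subspace, within the domain of $f$. This proves 2). Differentiating $(I-B(v))f=A(\xi)v$ along $x$ gives
\[
\big(I-B(v)\big)\partial_xf(v,\xi)=M(\xi,w)(x,0).
\]
So $\xi$ is characteristic at $v$ exactly when $\ker M(\xi,w)$ contains a non-zero vector $(x,0)$ besides $(v,1)$. This proves 1).
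\end{proof}

\end{document}
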